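\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pf}{\noindent\underline{Proof}: }

\begin{document}

\title{An exact relation among tangle, 3-tangle, and von Neumann entropy, and the maximal average tangle of $n$ qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all values that the average tangle, the 3-tangle, and the average von Neumann entropy of a pure three-qubit state can take together. This replaces the approximate relation of Li, Cheng, Li, and Li by an exact one. We then pass to arbitrary states of $n$ qubits. For odd $n\geq3$ we prove that the pairwise tangles sum to at most $n/2-1/6$, with equality only for a three-qubit W state accompanied by Bell pairs. This improves the bound $n/2$ given by the Coffman--Kundu--Wootters (CKW) inequality and fixes the maximal average tangle for every $n$. We also find the maximal sum of the $\alpha$th powers of the concurrences for every $\alpha\geq2$. For $\alpha\geq\ln3/\ln(3/2)$, and for no smaller exponent, the convex hull of the attainable vectors of these powers is the matching polytope. The squared entanglement of formation has the same convex hull, so all of its linear monogamy inequalities are determined.
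\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a resource that cannot be shared freely among qubits. For a state of $n$ qubits, let $C_{ij}$ be the Wootters concurrence of the reduced density operator $\rho_{ij}$ \cite{Wootters}. It is a convex function of the state. The tangle of the pair is $\tau_{ij}=C_{ij}^2$, and we put $\tau_i=4\det\rho_i$. The CKW inequality
\begin{equation}
\sum_{j\neq i}\tau_{ij}\leq\tau_i\leq1 \label{ckw}
\end{equation}
was proved for three qubits by Coffman et al.\ \cite{CKW} and for $n$ qubits by Osborne and Verstraete \cite{OV}. By purification it also holds for mixed states. For a pure state of three qubits, $\tau_i-\sum_j\tau_{ij}$ does not depend on $i$ and is the 3-tangle $\tau$.

The average tangle and the average von Neumann entropy are
\[
A=\frac{2}{n(n-1)}\sum_{i<j}\tau_{ij},\qquad m=\frac1n\sum_iS(\rho_i),
\]
where $S$ is taken with natural logarithms. From a truncated Taylor series, Li et al.\ \cite{Li} obtained for pure three-qubit states
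\begin{equation}
m-A-\frac{\tau}{2}\approx\ln2-\frac12 . \label{approx}
\end{equation}
They gave no error bound, and Eq.~(\ref{approx}) does not decide which values occur. The possible concurrences and 3-tangles were described by Allen et al.\ \cite{ABM}. Song et al.\ added the Kempe invariant to this description \cite{Song}.

D\"ur et al.\ proved that $A\leq4/9$ for three qubits, with equality for the W state \cite{Dur}. They conjectured that the $n$-qubit W state, for which $A=4/n^2$, is optimal for all $n$. This holds among symmetric states \cite{KBI}, but Bell pairs do better in general for $n\geq4$. Summing Eq.~(\ref{ckw}) gives $\sum_{i<j}\tau_{ij}\leq n/2$, which Bell pairs attain for even $n$. To our knowledge the maximum was unknown for odd $n\geq5$.

Other measures have also been studied. Bai et al.\ proved the analogue of Eq.~(\ref{ckw}) for the squared entanglement of formation \cite{Bai}, and Dong et al.\ found sharp bounds on its sum over the pairs that cross a bipartition \cite{Dong}. Sums of singlet fractions obey a bound in terms of graph matchings, conjectured by Apte et al.\ \cite{APS} and proved by Bakshi et al.\ \cite{BBKL}. That work suggested our comparison with matchings. It does not bound the tangle: a pair in the W state has Bell fidelity $F=2/3$, and its tangle $4/9$ exceeds $2F-1$.

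In this paper, we first find the exact set of triples $(A,\tau,m)$ for three qubits (Proposition 1). We then extend the bound of D\"ur et al.\ to every $n$ and identify all optimal states (Proposition 4). Finally, we treat every power $C_{ij}^\alpha$ with $\alpha\geq2$ (Proposition 5) and describe all linear monogamy inequalities for large powers and for the squared entanglement of formation (Proposition 6). The main tool is a bound showing that two partly entangled qubits cannot both have tangles summing to nearly one (Proposition 3).

\section{Tangles and von Neumann entropy for ASD}

Every pure three-qubit state is locally unitarily (LU) equivalent to its Ac\'{\i}n Schmidt decomposition (ASD) \cite{Acin},
\[
\lambda_0|000\rangle+\lambda_1e^{i\phi}|100\rangle+\lambda_2|101\rangle+\lambda_3|110\rangle+\lambda_4|111\rangle ,
\]
with $\lambda_i\geq0$. Write $x=C_{23}$, $y=C_{13}$, and $z=C_{12}$. Then \cite{Li}
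\begin{align}
x&=2|\lambda_1\lambda_4e^{i\phi}-\lambda_2\lambda_3|, & y&=2\lambda_0\lambda_2,\notag\\
z&=2\lambda_0\lambda_3, & \tau&=4\lambda_0^2\lambda_4^2. \label{asd}
\end{align}
Let $(u_1,u_2,u_3)=(x^2,y^2,z^2)$, and let $e_1=3A$, $e_2$, $e_3$ be their elementary symmetric polynomials. Numbers $x,y,z,\tau\in[0,1]$ belong to a pure state \textit{iff}
\begin{equation}
2\sqrt{e_3}-e_2\geq\tau(e_1+\tau-1). \label{comp}
\end{equation}
This is the condition of Ref.~\cite{ABM}. Appendix A contains a short derivation.

The entropy of qubit $i$ is $S(\rho_i)=E(\tau_i)$, where $\tau_i=3A+\tau-u_i$ and
\begin{equation}
E(t)=\ln2-\sum_{k\geq1}\frac{(1-t)^k}{2k(2k-1)} \label{E}
\end{equation}
is the entropy of the distribution $(1\pm\sqrt{1-t})/2$. The series shows that $E'\geq1/2$, $E''<0$, and $E'''>0$ on $(0,1]$.

\section{Exact relation among the average tangle, the average von Neumann entropy, and 3-tangle}

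For a given $A$, put $u_0=\max\{0,(3A-1)/2\}$ and
\[
G(u)=2u\sqrt{3A-2u}-6Au+3u^2,\qquad u_0\leq u\leq A .
\]

\textit{Proposition 1.} A pure three-qubit state with the values $(A,\tau,m)$ exists \textit{iff} $0\leq A\leq4/9$,
\begin{equation}
0\leq2\tau\leq1-3A+\sqrt{(1-\sqrt A)^3(1+3\sqrt A)}, \label{tmax}
\end{equation}
and $m_-\leq m\leq m_+$, where
\begin{align*}
m_+&=E(2A+\tau),\\
m_-&=\tfrac13\left[E(2u_*+\tau)+2E(3A-u_*+\tau)\right].
\end{align*}
Here $u_*=0$ if $3A+\tau\leq1$. Otherwise $u_*$ is the unique root of $G(u)=\tau(3A+\tau-1)$ in $[u_0,A]$.

\vspace{5pt}
\pf We compare any state with one that has two equal tangles. Write $u_k=A+2d\cos(\varphi+2\pi k/3)$ with $d\geq0$, and put $u=A-d$ and $v=A+2d$. Then $u\geq\min u_k\geq0$ and $v\geq\max u_k$.

The triple $(v,u,u)$ has the same $e_1$ and $e_2$ as $(u_1,u_2,u_3)$. Its $e_3$ is at least as large, because $\prod_k(u_k-A)=2d^3\cos3\varphi$. So it also satisfies Eq.~(\ref{comp}), which for this triple reads
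\begin{equation}
G(u)=u(2\sqrt v-2v-u)\geq\tau(3A+\tau-1). \label{Gcond}
\end{equation}
Suppose that $v>1$. Then the right side of Eq.~(\ref{Gcond}) is nonnegative, which forces $u=0$. Hence $\min u_k=A-d$, and the two triples coincide up to order. This contradicts $u_k\leq1$. Thus $v\leq1$, that is, $u\geq u_0$.

The new triple does not have a larger entropy. To see this for $d>0$, let $\Phi(t)=E(3A+\tau-t)$. Let $q$ be the quadratic that agrees with $\Phi$ at $v$, and with $\Phi$ and $\Phi'$ at $u$. For $\min u_k\leq t\leq v$ the interpolation remainder is
\[
\Phi(t)-q(t)=\tfrac16\Phi'''(\xi)(t-u)^2(t-v)\geq0 .
\]
The sum of $q$ over a triple depends only on $e_1$ and $e_2$. Therefore $\sum_k\Phi(u_k)\geq\Phi(v)+2\Phi(u)$.

Next, $G'(u)=2(v-u)(v^{-1/2}-1)>0$ for $u_0<u<A$. So $(A,\tau)$ occurs \textit{iff} Eq.~(\ref{Gcond}) holds at $u=A$, that is,
\[
\tau^2+(3A-1)\tau\leq2A^{3/2}-3A^2 .
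\]
This is equivalent to $A\leq4/9$ and Eq.~(\ref{tmax}). Since $G(u_0)\leq0$, with equality when $u_0=0$, the admissible values of $u$ fill the interval $[u_*,A]$.

On this interval the average entropy is $[E(2u+\tau)+2E(3A-u+\tau)]/3$. It increases continuously from $m_-$ to $m_+$, because $E$ is concave. Finally, the mean of the $\tau_i$ is $2A+\tau$, so concavity gives $m\leq m_+$ for every state. \hfill$\square$

\vspace{5pt}
We note three consequences.

(1). The left side of Eq.~(\ref{approx}) is the mean of $E(\tau_i)-\tau_i/2$, which increases with $\tau_i$. Hence
\begin{equation}
0\leq m-A-\frac\tau2\leq\ln2-\frac12 .
\end{equation}
So Eq.~(\ref{approx}) is really an upper bound. It is exact only when $m=\ln2$, and its error is largest for product states. Table \ref{T1} gives examples.

(2). Equation (\ref{approx}) suggests that states with $A=1/4$ and $\tau=1/2$ exist. They do not, since Eq.~(\ref{tmax}) gives $\tau<0.41$ at $A=1/4$.

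(3). If $A=4/9$, then $\tau=0$ and $u_*=A$. So $d=0$ in the proof above, and all three concurrences equal $2/3$.

\begin{table}[t]
\caption{Proposition 1 for some states. Here $|G\rangle=(|000\rangle+|101\rangle+|110\rangle+|111\rangle)/2$. Equation (\ref{approx}) predicts $0.193$ in the last column.}
\label{T1}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
State & $A$ & $\tau$ & $m_-$ & $m$ & $m_+$ & $m-A-\tau/2$\\ \hline
$|000\rangle$ & 0 & 0 & 0 & 0 & 0 & 0\\
$|0\rangle\otimes$Bell & $1/3$ & 0 & 0.462 & 0.462 & 0.516 & 0.129\\
$|G\rangle$ & $1/4$ & $1/4$ & 0.544 & 0.562 & 0.562 & 0.187\\
W & $4/9$ & 0 & 0.637 & 0.637 & 0.637 & 0.192\\
GHZ & 0 & 1 & 0.693 & 0.693 & 0.693 & 0.193\\ \hline
\end{tabular}
\end{table}

\section{Powers of the tangles for three qubits}

\textit{Proposition 2.} For $1\leq a<2$, every pure or mixed state of three qubits satisfies
\[
\tau_{12}^a+\tau_{13}^a+\tau_{23}^a\leq\max\{1,\,3(4/9)^a\}.
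\]

\pf By convexity we may take the state to be pure. By continuity we may take $a>1$. The claim is clear if $e_1\leq1$.

If $e_1>1$, then $e_2>0$, and Eq.~(\ref{comp}) gives $e_2\leq2xyz$. The numbers
\[
q_1=\frac{yz}{2x},\qquad q_2=\frac{xz}{2y},\qquad q_3=\frac{xy}{2z}
\]
therefore sum to at most one, and the tangles are $4q_iq_j$. It suffices to maximize $\sum_{i<j}(4q_iq_j)^a$ on the simplex $\sum q_i=1$.

On the boundary of the simplex the value is at most one. At an interior maximum, $q_i^{a-1}(\Sigma-q_i^a)$ does not depend on $i$, where $\Sigma=\sum_jq_j^a$. The function $t^{a-1}(\Sigma-t^a)$ first increases and then decreases, so two of the $q_i$ are equal. We may then write $(q_1,q_2,q_3)=(t,1,1)/(2+t)$, and the sum becomes
\[
H(t)=(1+2t^a)(1+t/2)^{-2a}.
\]
The sign of $H'$ is that of $2t^{a-1}-t^a-1$. This expression equals $-1$ at $t=0$, increases up to $t=2(a-1)/a<1$, and then decreases through zero at $t=1$. Hence $H\leq\max\{H(0),H(1)\}=\max\{1,3(4/9)^a\}$. \hfill$\square$

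\section{Deficits of an entangled pair among $n$ qubits}

From now on the state of the $n$ qubits may be mixed. Define the \textit{deficit} of qubit $i$ and the total deficit by
\[
\delta_i=1-\sum_{j\neq i}\tau_{ij},\qquad
\Delta=\sum_i\delta_i=n-2\sum_{i<j}\tau_{ij}.
\]
By Eq.~(\ref{ckw}), $\delta_i$ is at least the squared length of the Bloch vector of qubit $i$. In particular $\delta_i\geq0$. Let
\begin{equation}
f(C)=\begin{cases}
(1-C)(1+5C)/9, & 0\leq C\leq2/5,\\
C-5C^2/4, & 2/5\leq C\leq2/3,\\
(1-C)^2, & 2/3\leq C\leq1.
\end{cases} \label{f}
\end{equation}
This function increases on $[0,2/5]$ and decreases on $[2/5,1]$. It is everywhere at least $C-5C^2/4$.

\vspace{5pt}
\textit{Proposition 3.} Suppose that $C_{ij}>0$.

(1). $\delta_i+\delta_j\geq2f(C_{ij})$.

(2). If $\delta_i+\delta_j\leq4/9$ and $\tau_{ij}\leq1/5$, then $\delta_i,\delta_j>1/16$. If in addition $\tau_{ij}\leq1/26$, then $\delta_i,\delta_j\geq3\tau_{ij}$.

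(3). If $C_{ij}=2/3$ and $\delta_i+\delta_j=2/9$, then in suitable local bases $\rho_{ij}$ has the diagonal $(1/3,1/3,1/3,0)$, and $\langle01|\rho_{ij}|10\rangle=1/3$.

\vspace{5pt}
The proof is in Appendix B. It measures one qubit of the pair in two different bases and applies Eq.~(\ref{ckw}) to the other qubit in the resulting states.

\section{The W state with Bell pairs is the unique state with the maximal average tangle for odd $n$}

\textit{Proposition 4.} Every state of $n\geq2$ qubits satisfies
\begin{equation}
\sum_{i<j}\tau_{ij}\leq
\begin{cases} n/2, & n\text{ even},\\ n/2-1/6, & n\text{ odd}.\end{cases} \label{main}
\end{equation}
Up to LU and permutations of the qubits, equality holds only for a product of Bell pairs ($n$ even), or for the product of one three-qubit W state and Bell pairs ($n$ odd).

\vspace{5pt}
Thus the maximal average tangle is $1/(n-1)$ for even $n$ and $(3n-1)/[3n(n-1)]$ for odd $n$. The odd case is not implied by Eq.~(\ref{ckw}) alone, which would allow an odd ring with all tangles equal to $1/2$.

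\vspace{5pt}
\pf The listed states attain the bounds. By Proposition 3(1), two entangled qubits with zero deficits have $C_{ij}=1$, so they form a Bell pair. Since $\Delta\geq0$, this settles even $n$.

Let $n$ be odd, and assume $\Delta\leq1/3$. We show that $\Delta=1/3$ and identify the state.

Every entangled pair has $f(C_{ij})\leq1/6$, whereas $f(0.16)=f(0.56)=0.168$. So the pair is either \textit{weak}, with $C_{ij}<0.16$, or \textit{strong}, with $C_{ij}>0.56$. Both parts of Proposition 3(2) apply to weak pairs.

By Eq.~(\ref{f}), $2f(C)+C^2$ equals $\frac23-\frac32(C-\frac23)^2$ on $[\frac25,\frac23]$ and is at least $\frac23$ on $[\frac23,1]$. Hence a strong pair satisfies
\begin{equation}
\delta_i+\delta_j+\tau_{ij}>0.64 . \label{strong}
\end{equation}
Suppose that $ij$ and $ik$ are strong. Adding Eq.~(\ref{strong}) for both and using $\delta_i+\tau_{ij}+\tau_{ik}\leq1$, we get
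\begin{equation}
\delta_i+\delta_j+\delta_k>0.28 . \label{three}
\end{equation}
Three strong pairs $ij,ik,il$ would in the same way give $2\delta_i+\delta_j+\delta_k+\delta_l>0.92$, which exceeds $2\Delta$. So the strong pairs form disjoint paths and cycles. As $n$ is odd, some component $K$ of this graph has an odd number of qubits. There are three cases.

(i). $K=\{i\}$. All entangled pairs $ij$ are weak, so $\delta_j\geq3\tau_{ij}$ for every $j\neq i$. Then $\Delta\geq\delta_i+3(1-\delta_i)\geq1$, a contradiction.

(ii). $|K|\geq5$. Label five consecutive qubits of $K$ by $1,\dots,5$. Equation (\ref{three}) for the qubits $3,4,5$ leaves $\delta_1+\delta_2<0.054$. Since $2f(C)>0.057$ for $C\leq0.83$, we have $C_{12}>0.83$. Then $\tau_{12}+\tau_{23}>0.83^2+0.56^2>1$, contrary to Eq.~(\ref{ckw}).

(iii). $|K|=3$. By Eq.~(\ref{three}), every qubit outside $K$ has a deficit below $0.054<1/16$. So no weak pair joins $K$ to the rest, and no strong pair does either. Proposition 2 with $a=1$ gives
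\[
\sum_{i\in K}\delta_i=3-2\sum_{\{i,j\}\subset K}\tau_{ij}\geq\frac13 .
\]
Thus $\Delta=1/3$, which proves Eq.~(\ref{main}).

It remains to identify the state in case (iii). The qubits outside $K$ have zero deficits, so they form Bell pairs. The state $\rho_K$ has total tangle $4/3$. By convexity and consequence (3) of Proposition 1, its three concurrences equal $2/3$, so its three deficits equal $1/9$.

Now apply Proposition 3(3) to each pair in $K$. In the bases given there, each Bloch vector has $z$ component $1/3$. Its length is at most $\sqrt{\delta_i}=1/3$, so $|0\rangle$ is the dominant eigenvector of $\rho_i$. The two bases obtained for each qubit therefore agree up to phases.

In these bases no two qubits are in $|1\rangle$ together, and each is in $|1\rangle$ with probability $1/3$. So $\rho_K$ is supported on the span of $|100\rangle$, $|010\rangle$, $|001\rangle$. All nine of its entries there have modulus $1/3$. Hence $\mathrm{tr}\rho_K^2=1$, and $\rho_K$ is the W state up to local phases. \hfill$\square$

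\section{Monogamy inequalities for powers of the concurrence and for the entanglement of formation}

Let
\[
\alpha_*=\frac{\ln3}{\ln(3/2)}\approx2.7095,
\]
so that $3(2/3)^{\alpha_*}=1$.

\vspace{5pt}
\textit{Proposition 5.} For $\alpha\geq2$ and odd $n\geq3$, the maximum over all $n$-qubit states is
\begin{equation}
\max\sum_{i<j}C_{ij}^\alpha=\frac{n-3}{2}+\max\{1,\,3(2/3)^\alpha\}. \label{power}
\end{equation}
It is attained by a W state with Bell pairs when $\alpha\leq\alpha_*$, and by Bell pairs with one unentangled qubit when $\alpha\geq\alpha_*$.

\vspace{5pt}
The proof is in Appendix C. For even $n$ the maximum is $n/2$ by Eq.~(\ref{ckw}).

A \textit{matching} is a set of disjoint pairs of qubits. Let $\mathcal M_n$ be the convex hull of the indicator vectors of all matchings. By Edmonds' theorem \cite{Edmonds}, $\mathcal M_n$ consists of the vectors $X\geq0$ that satisfy
\begin{equation}
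\sum_{j\neq i}X_{ij}\leq1,\qquad
\sum_{\{i,j\}\subset U}X_{ij}\leq\frac{|U|-1}{2} \label{edm}
\end{equation}
for every $i$ and every set $U$ of odd size. Let $E_F(\rho_{ij})=E(\tau_{ij})/\ln2$ be the entanglement of formation in ebits \cite{Wootters}.

\vspace{5pt}
\textit{Proposition 6.} Let $n\geq3$.

(1). The convex hull of the vectors $(C_{ij}^\alpha)_{i<j}$ of all $n$-qubit states equals $\mathcal M_n$ \textit{iff} $\alpha\geq\alpha_*$.

(2). The convex hull of the vectors $(E_F(\rho_{ij})^\gamma)_{i<j}$ equals $\mathcal M_n$ for every $\gamma\geq\alpha_*\ln2\approx1.878$, and in particular for $\gamma=2$.

\vspace{5pt}
\pf Bell pairs on a matching, with the other qubits in $|0\rangle$, realize each vertex of $\mathcal M_n$ for both measures.

Let $\alpha\geq\alpha_*$. The first inequality in Eq.~(\ref{edm}) follows from Eq.~(\ref{ckw}). The second is Proposition 5 for the reduced state on $U$. For $\alpha<\alpha_*$, the W state violates the second inequality. This proves (1).

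Tops{\o}e showed that the entropy of a distribution $(p,q)$ is at most $(4pq)^{1/\ln4}\ln2$ \cite{Topsoe}. Hence $E_F\leq C^{1/\ln2}$, and so $E_F^\gamma\leq C^{\alpha_*}$. Decreasing the entries of a nonnegative vector preserves Eq.~(\ref{edm}), so (2) follows from (1). \hfill$\square$

\vspace{5pt}
Thus, for any real weights $w_{ij}$, the sum $\sum w_{ij}E_F(\rho_{ij})^2$ is maximized by Bell pairs on a matching of maximum weight. For example, on a ring of odd length $n$, the sum of $E_F^2$ over neighboring pairs is at most $(n-1)/2$. The inequality of Ref.~\cite{Bai} gives only $n/2$.

\section{Summary}

We have found the exact region of the average tangle, the 3-tangle, and the average von Neumann entropy for pure states of three qubits. The relation of Ref.~\cite{Li} turns out to be an upper bound on the entropy.

For $n$ qubits, we have determined the maximal average tangle and all states that attain it. The three-qubit W state is the only block other than a Bell pair that appears in an optimal state. It remains optimal for the powers $C^\alpha$ up to $\alpha=\alpha_*$. From that exponent on, and also for the squared entanglement of formation, Edmonds' inequalities generate all linear monogamy inequalities.

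We have not determined the full convex hull for $2\leq\alpha<\alpha_*$, nor the maximum in Eq.~(\ref{power}) for $\alpha<2$.

\section*{Appendix A. The possible concurrences and 3-tangles}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

Fix $x,y,z,\tau\in[0,1]$.

(A) Let $\tau>0$, and put $L=\lambda_0^2>0$. Equation (\ref{asd}) gives $\lambda_2^2=y^2/4L$, $\lambda_3^2=z^2/4L$, and $\lambda_4^2=\tau/4L$. A phase $\phi$ that produces the value $x$ exists \textit{iff}
\[
|\lambda_2\lambda_3-x/2|\leq\lambda_1\lambda_4\leq\lambda_2\lambda_3+x/2 .
\]
The allowed pairs $(L,\lambda_1)$ form a connected set, on which $\sum\lambda_i^2$ is unbounded. So a normalized state exists \textit{iff} the minimum of $\sum\lambda_i^2$ is at most one. For the smallest allowed $\lambda_1$,
\[
\tau\sum_i\lambda_i^2=L(\tau+x^2)+\frac{(\tau+y^2)(\tau+z^2)}{4L}-xyz .
\]
Minimizing over $L$ gives the condition
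\[
(\tau+x^2)(\tau+y^2)(\tau+z^2)\leq(\tau+xyz)^2 .
\]
Expanding and dividing by $\tau$ yields Eq.~(\ref{comp}).

(B) Let $\tau=0$, so that Eq.~(\ref{comp}) reads $e_2\leq2xyz$. If $\lambda_0=0$, both sides vanish. If $\lambda_4=0$, then $e_2=2xyz(\lambda_0^2+\lambda_2^2+\lambda_3^2)\leq2xyz$.

Conversely, assume $e_2\leq2xyz$. If $xyz>0$, take $\lambda_4=0$ and
\[
(\lambda_0^2,\lambda_2^2,\lambda_3^2)=\Bigl(\frac{yz}{2x},\frac{xy}{2z},\frac{xz}{2y}\Bigr).
\]
These three numbers sum to at most one, and $\lambda_1$ normalizes the state. If $xyz=0$, at most one concurrence is nonzero, and a pure entangled pair realizes it.

\section*{Appendix B. Proof of Proposition 3}
\setcounter{equation}{0}\renewcommand{\theequation}{B\arabic{equation}}

(A) \textit{Choice of bases.} Write $\rho=\rho_{ij}$ and $C=C_{ij}>0$. In a product basis, let $r_0^2,r_1^2,r_2^2,r_3^2$ be the diagonal entries of $\rho$ at $00,01,10,11$, with $r_k\geq0$. Let $h=|\langle01|\rho|10\rangle|$. We claim that the local bases can be chosen so that
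\begin{equation}
C=2(h-r_0r_3). \label{basis}
\end{equation}
This is a form of the known witness representation of the concurrence \cite{VDD,Park}, and we recall the argument.

In any bases, applying the same random phase gate to both qubits leaves a state of concurrence $2\max\{0,h-r_0r_3\}$. By convexity, $C\geq2(h-r_0r_3)$.

Conversely, let $\rho$ have full rank. By Ref.~\cite{VDD}, there are $P,Q\in SL(2,\mathbb C)$ such that $\rho'=(P\otimes Q)\rho(P\otimes Q)^\dagger$ is Bell diagonal, with its largest weight on the singlet, and the unnormalized $\rho'$ has the same concurrence as $\rho$. Thus $C=-\mathrm{tr}(\mathsf S\rho')$, where $\mathsf S$ is the swap. Take a singular value decomposition $P^\dagger Q=V_1DV_2^\dagger$, with $D=\mathrm{diag}(t^{1/2},t^{-1/2})$. Then
\[
(P\otimes Q)^\dagger\mathsf S(P\otimes Q)=(V_1\otimes V_2)(D\otimes D)\mathsf S(V_1\otimes V_2)^\dagger .
\]
In the bases defined by $V_1$ and $V_2$, this gives
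\[
C\leq2h-tr_0^2-r_3^2/t\leq2(h-r_0r_3).
\]
Continuity and the compactness of the set of local bases extend Eq.~(\ref{basis}) to every rank. We adjust a phase so that $\langle01|\rho|10\rangle=h$.

\vspace{5pt}
(B) \textit{Two measurements.} Let $\beta_i$ and $\beta_j$ be the $z$ components of the two Bloch vectors. Measure qubit $j$. Suppose that the outcome $\mu$ has probability $p_\mu$ and leaves qubit $i$ with the Bloch vector $\mathbf b_\mu$. The states $\rho_{il}$ with $l\neq j$ are the averages of the conditional states. Convexity of the concurrence, Minkowski's inequality, and Eq.~(\ref{ckw}) therefore give
\begin{equation}
\sum_{l\neq i,j}\tau_{il}\leq\Bigl(\sum_\mu p_\mu\sqrt{1-|\mathbf b_\mu|^2}\Bigr)^2 . \label{meas}
\end{equation}

For a measurement of $\sigma_z$, each determinant is at most the product of the diagonal entries. So the right side of Eq.~(\ref{meas}) is at most
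\[
4(r_0r_2+r_1r_3)^2=1-\beta_i^2-4(r_1r_2-r_0r_3)^2 .
\]

Next, $\langle\sigma_x\otimes\sigma_x\rangle+\langle\sigma_y\otimes\sigma_y\rangle=4h$. So one of the two terms, say the first, is at least $2h$. For a measurement of $\sigma_x$, with $\mu=\pm1$, we have $\sum p_\mu b_\mu^z=\beta_i$ and $\sum p_\mu\mu b_\mu^x\geq2h$. By the Cauchy--Schwarz inequality, the right side of Eq.~(\ref{meas}) is at most
\[
1-\sum_\mu p_\mu|\mathbf b_\mu|^2\leq1-\beta_i^2-4h^2 .
\]

Put $M=\max\{2h,\,2(r_1r_2-r_0r_3)\}$ and $R=M^2-C^2$. The two bounds, and the same bounds with $i$ and $j$ exchanged, give
\begin{equation}
\delta_i\geq\beta_i^2+R,\qquad\delta_j\geq\beta_j^2+R. \label{each}
\end{equation}
Let $\bar\delta=(\delta_i+\delta_j)/2$, $\beta_+=r_0^2-r_3^2$, and $\beta_-=r_1^2-r_2^2$. Since $\beta_i=\beta_++\beta_-$ and $\beta_j=\beta_+-\beta_-$,
\begin{equation}
\bar\delta\geq\beta_+^2+\beta_-^2+R . \label{mean}
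\end{equation}

\vspace{5pt}
(C) \textit{Proof of (1).} Let $s=(r_0+r_3)^2$, $w=(r_0-r_3)^2$, and $N=(\beta_-^2+M^2)^{1/2}$. Equation (\ref{mean}) becomes
\[
\bar\delta+C^2\geq sw+N^2 .
\]
From $N\geq2h$ and Eq.~(\ref{basis}),
\begin{equation}
N\geq C+(s-w)/2\geq C. \label{N1}
\end{equation}
Also,
\begin{align*}
N^2&\geq(r_1^2+r_2^2)^2-8r_0r_1r_2r_3+4r_0^2r_3^2\\
&\geq(r_1^2+r_2^2-2r_0r_3)^2=(1-s)^2 .
\end{align*}
Together with $2h\leq r_1^2+r_2^2$, this gives
\begin{equation}
N\geq1-s\geq C. \label{N2}
\end{equation}
Equations (\ref{N1}) and (\ref{N2}) imply $s\geq1-N$ and $w\geq1+2C-3N$.

Let $N_0=(1+2C)/3$. If $N\leq N_0$, then $sw+N^2$ is at least
\begin{align*}
J(N)&=N^2+(1-N)(1+2C-3N)\\
&=(2N-1-C/2)^2+C-C^2/4 .
\end{align*}
If $N>N_0$, then $sw+N^2>N_0^2=J(N_0)$. Hence $\bar\delta$ is at least the minimum of $J-C^2$ on $[C,N_0]$. This minimum lies at $N_0$ for $C\leq2/5$, at $(2+C)/4$ for $2/5\leq C\leq2/3$, and at $C$ for $C\geq2/3$. Its value is $f(C)$.

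\vspace{5pt}
(D) \textit{Proof of (2).} Let $\kappa=M-C$, so that $R=2C\kappa+\kappa^2$. The definition of $M$ gives $2r_0r_3\leq\kappa$ and $2r_1r_2\leq C+2\kappa$. Since $\sum r_k^2=1$, Eq.~(\ref{mean}) yields
\begin{align*}
\tfrac12&\leq(r_0^2+r_3^2)^2+(r_1^2+r_2^2)^2\\
&\leq\beta_+^2+\beta_-^2+\kappa^2+(C+2\kappa)^2\\
&\leq\bar\delta+C^2+2C\kappa+4\kappa^2 .
\end{align*}
With $\bar\delta\leq2/9$, we obtain
\begin{equation}
\tau_{ij}+R+3\kappa^2=C^2+2C\kappa+4\kappa^2\geq\tfrac5{18}. \label{kap}
\end{equation}

Suppose that $R\leq1/16$, and write $t=\tau_{ij}$. Then $\kappa\leq\sqrt{t+1/16}-\sqrt t$, so the left side of Eq.~(\ref{kap}) is at most
\[
7t+\tfrac14-6\sqrt{t(t+1/16)}.
\]
This function is convex in $t$. It equals $1/4$ at $t=0$ and is less than $0.276<5/18$ at $t=1/5$. This contradicts Eq.~(\ref{kap}), so $R>1/16$.

If $\tau_{ij}\leq1/26$, then $7C^2<5/18$. So Eq.~(\ref{kap}) forces $\kappa>C$, and hence $R>3\tau_{ij}$. Both claims now follow from Eq.~(\ref{each}).

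\vspace{5pt}
(E) \textit{Proof of (3).} Here $\bar\delta=f(2/3)$, and part (C) forces $N=C=2/3$. Equations (\ref{N1}) and (\ref{N2}) then give $w=s=1/3$, so $r_0r_3=0$. After exchanging $0$ and $1$ on both qubits if necessary, $r_3=0$ and $r_0^2=1/3$. Equation (\ref{basis}) gives $h=1/3$. Finally, $r_1r_2\geq h$ and $r_1^2+r_2^2=2/3$ imply $r_1^2=r_2^2=1/3$.

\section*{Appendix C. Proof of Proposition 5}
\setcounter{equation}{0}\renewcommand{\theequation}{C\arabic{equation}}

The stated states attain the value in Eq.~(\ref{power}), so only the upper bound needs proof. Put $a=\alpha/2$ and $a_*=\alpha_*/2\approx1.35476$. Since $C_{ij}^\alpha$ does not increase with $\alpha$, it suffices to treat $1\leq a\leq a_*$. Define
\[
\varepsilon_i=1-\sum_{j\neq i}\tau_{ij}^a\geq\delta_i,\qquad D(a)=\sum_i\varepsilon_i .
\]
We must show that
\[
D(a)\geq\theta(a):=3-6(4/9)^a .
\]
Note that $\theta(1)=1/3$ and $\theta(a_*)=1$. Let $\eta_1=\Delta-1/3$ and $\eta_2=D(a_*)-1$. Proposition 4 says that $\eta_1\geq0$.

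For a set $U$ and a qubit $k\notin U$, let $T_k=\sum_{i\in U}\tau_{ik}^a$. If $|U|$ is 1 or 3, then Proposition 2 gives
\begin{align}
D(a)&=|U|-2\sum_{\{i,j\}\subset U}\tau_{ij}^a+\sum_{k\notin U}(\varepsilon_k-T_k)\notag\\
&\geq\theta(a)+\sum_{k\notin U}(\varepsilon_k-T_k). \label{split}
\end{align}

\vspace{5pt}
(A) \textit{The exponent $a=a_*$.} Let $g(t)=1-t^a-(1-t)^a$. This function is concave and symmetric about $1/2$. We use the following rounded values, all of which enter with a margin:
\begin{gather*}
2^{1-a}\approx0.7820,\quad 5^{-a}\approx0.1130,\quad (2/5)^a\approx0.2890,\\
g(\tfrac15)\approx0.1479,\quad g(\tfrac14)\approx0.1699,\quad g(\tfrac12)\approx0.2180 .
\end{gather*}
If one of the tangles of qubit $i$ equals $t$, then its other tangles sum to $1-t-\delta_i$. Hence
\begin{equation}
\varepsilon_i\geq1-t^a-(1-t-\delta_i)^a\geq g(t)+(1-t)^{a-1}\delta_i . \label{one}
\end{equation}

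Call two qubits \textit{partners} if their tangle exceeds $1/2$. By Eq.~(\ref{ckw}), a qubit has at most one partner. Call it \textit{single} if it has none. The number of single qubits is odd, and each of them satisfies
\begin{equation}
\varepsilon_i\geq1-2^{1-a}(1-\delta_i)=g(\tfrac12)+2^{1-a}\delta_i . \label{single}
\end{equation}

We construct a set $U$. Choose a single qubit $v$. If all of its tangles are at most $1/5$, let $U=\{v\}$. Otherwise choose $j$ with $t=\tau_{vj}\in(1/5,1/2]$. If $j$ has a partner, let $l$ be this partner. If $j$ is single, let $l$ be a third single qubit. Put $U=\{v,j,l\}$. In every case, the complement of $U$ consists of pairs of partners and an even number of single qubits.

\textit{Case I: all tangles between $U$ and its complement are at most $1/5$.} For $k\notin U$, let $\sigma=\sum_{i\in U}\tau_{ik}\leq3/5$. Then $T_k\leq5^{1-a}\sigma$. Arguing as in Eq.~(\ref{one}), we get
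\[
\varepsilon_k-T_k\geq\left[1-2\cdot5^{1-a}\sigma-(1-\sigma)^a\right]+(1-\sigma)^{a-1}\delta_k .
\]
The bracket is concave in $\sigma$. It vanishes at $\sigma=0$ and exceeds $0.03$ at $\sigma=3/5$, so it is nonnegative. Since $(2/5)^{a-1}>0.72$, Eq.~(\ref{split}) gives
\begin{equation}
\eta_2\geq0.72\sum_{k\notin U}\delta_k\geq0 . \label{caseI}
\end{equation}

\textit{Case II: some $k\notin U$ has a tangle $t'>1/5$ with a qubit of $U$.} Then $|U|=3$ and $t'\leq1/2$.

We have $\varepsilon_l\geq g(t)$, because either $l$ is single or $1/2<\tau_{jl}\leq1-t$. Proposition 3(1) gives $\delta_v+\delta_j\geq2\sqrt t-5t/2$. By Eqs.~(\ref{one}) and (\ref{single}),
\[
\sum_{i\in U}\varepsilon_i\geq g(\tfrac12)+2g(t)+2^{1-a}\bigl(2\sqrt t-\tfrac52t\bigr).
\]
The right side is concave in $t$. It exceeds $0.82$ at $t=1/5$ and $0.78$ at $t=1/2$, so it exceeds $0.78$ throughout.

Let $k'$ be the partner of $k$, or another single qubit outside $U$ if $k$ is single. Both $\varepsilon_k$ and $\varepsilon_{k'}$ are at least $g(t')$. Thus $D(a_*)>0.78+2g(t')$. If $t'\leq1/4$, Proposition 3(1) also gives $\Delta\geq2f(1/2)=3/8$. Therefore
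\begin{equation}
\begin{aligned}
&\eta_2>1/9 &&\text{if } t'>1/4,\\
&\eta_2>0.07,\quad\eta_1\geq1/24 &&\text{if } t'\leq1/4 .
\end{aligned} \label{caseII}
\end{equation}

In both cases $\eta_2\geq0$, which proves the claim at $a=a_*$.

\vspace{5pt}
(B) \textit{The exponents $1<a<a_*$.} Write $a=1+\lambda(a_*-1)$ with $0<\lambda<1$. The function $D(a)=n-2\sum_{i<j}\tau_{ij}^a$ is concave, so
\[
D(a)\geq(1-\lambda)(\tfrac13+\eta_1)+\lambda(1+\eta_2).
\]
On $[1,a_*]$ we have $|\theta''|\leq\frac83\ln^2\frac94<1.754$. Also $(a_*-1)^2<0.126$. The error bound for linear interpolation then gives
\[
\theta(a)\leq\tfrac13(1-\lambda)+\lambda+\tfrac19\lambda(1-\lambda).
\]
Since $\eta_1/\lambda+\eta_2/(1-\lambda)\geq(\sqrt{\eta_1}+\sqrt{\eta_2})^2$, the claim follows whenever
\begin{equation}
\sqrt{\eta_1}+\sqrt{\eta_2}\geq\tfrac13 . \label{margin}
\end{equation}
In Case II this condition holds by Eq.~(\ref{caseII}). It also holds whenever $\Delta\geq4/9$.

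There remains Case I with $\Delta<4/9$. If $\delta_k\geq\sum_{i\in U}\tau_{ik}$ for every $k\notin U$, then $\varepsilon_k\geq T_k$, and Eq.~(\ref{split}) proves the claim.

Otherwise some $k\notin U$ has $\delta_k<3t$, where $t\leq1/5$ is its largest tangle with a qubit of $U$. Proposition 3(2) gives $t>1/26$ and $\delta_k>1/16$. Thus $\eta_2>0.045$ by Eq.~(\ref{caseI}). Moreover $0.19<\sqrt t<0.45$, so Proposition 3(1) gives
\[
\Delta\geq2\min\{f(0.19),f(0.45)\}>0.35 .
\]
Hence $\eta_1>1/60$. Since $\sqrt{1/60}+\sqrt{0.045}>0.34$, Eq.~(\ref{margin}) holds, and the proof is complete.

\end{document}
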